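\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{HY}{Hausdorff-Young inequality}
\newtheorem*{Young}{Young's inequality for the Gaussian kernel}
\newtheorem*{Interp}{Interpolation Lemma}
\newtheorem*{SW}{Stein-Weiss inequality}
\newtheorem*{Sphere}{Two inequalities on the sphere}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\def\mysection#1{\par\medskip\noindent {\bf #1.}\par\smallskip}
\def\ep{\varepsilon}
\def\real{{\mathbb R}}
\def\complex{{\mathbb C}}
\def\zed{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\begin{document}

\title[Pitt's inequality off the diagonal]{Pitt's inequality off the diagonal:\\
constants, symmetry and error estimates\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in Pitt's inequality from $L^p$ to $L^q$ is found for all
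admissible exponents $p<q$, up to a factor that tends to one with the
dimension. For $p\le2\le q$, two nontrivial weights and large dimension, the
extremal is radial and unique up to symmetry, and the inequality has a
quadratic error term with a dimension-free constant. The same method locates
the high-dimensional threshold for symmetry breaking in the Stein-Weiss
inequality with a weight of negative order.
\end{abstract}
\maketitle

The best constant in Pitt's weighted inequality for the Fourier transform is
classical on $L^2$ \cite{Herbst,B95,Y}. When the map goes from $L^p$ to $L^q$
with $p<q$, it has been calculated only for exceptional exponents, chiefly
those of the Hausdorff-Young and Hardy-Littlewood-Sobolev inequalities
\cite{B75,L83}. Because the kernel oscillates, rearrangement is unavailable for
general exponents, and it has not been known whether extremals are radial.
Beckner \cite{B95,B08,B12} studied Pitt's inequality through convolution on the
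multiplicative group, and in \cite{B12} he let the dimension grow to recover
the logarithmic Sobolev inequality from it. Here these two ideas are used off
the diagonal. In high dimension the weighted Fourier transform separates into
a Gaussian convolution in the radial variable and an imaginary Hermite
semigroup in the angle. The sign conditions on Pitt's weights turn out to be
the conditions for this semigroup to be a contraction. This yields the
asymptotic value of the best constant and, in each sufficiently large
dimension, exact symmetry and uniqueness of extremals with a sharp error
estimate. Small dimensions are not settled here.

\mysection{1. Pitt's inequality}

Let $\hat f(\xi)=\int e^{2\pi ix\xi}f(x)\,dx$, and let primes denote dual
exponents. The inequality in question is
\begin{equation}\label{pitt}
\big\|\,|\xi|^{-\alpha}\hat f\,\big\|_{L^q(\real^n)}
\le A_n\big\|\,|x|^\beta f\big\|_{L^p(\real^n)}
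\end{equation}
with $1<p<q<\infty$, $0\le\alpha<n/q$, $0\le\beta<n/p'$ and
$n/p+n/q+\beta-\alpha=n$. The admissible weights are exactly those of the form
\begin{equation}\label{range}
\alpha=n\Big(\frac1q-\frac1{r'}\Big),\qquad
\beta=n\Big(\frac1r-\frac1p\Big),\qquad 1<r\le p<q\le r'.
\end{equation}
We fix $p,q,r$, let $A_n$ be the best constant, and write
$$\delta=\frac1p-\frac1q\ ,\qquad B_p=\big(p^{1/p}/p'^{\,1/p'}\big)^{1/2}.$$
The symmetric decreasing rearrangement of $|f|$ is $f^*$.

\begin{thm}\label{constant}
For all exponents \eqref{range}, $A_n/C_n\to1$ as $n\to\infty$, where
$$C_n=\frac{B_p}{B_q}\ \pi^{\frac nr-\frac n2}\
\frac{\Gamma(\frac n{2r'})}{\Gamma(\frac n{2r})}
\left[\frac{\Gamma(\frac n2)}{\pi^{n/2}}
\sqrt{\frac{n\delta}{4\pi(r'-r)}}\ \right]^{\delta}.$$
Moreover, uniformly over bounded compactly supported $f$ and $H$,
\begin{equation}\label{lorentz}
\Big|\int_{\real^n}\hat f\,\bar H\,d\xi\Big|\le(1+o(1))\,C_n\,
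\big\|\,|x|^\beta f^*\big\|_p\,\big\|\,|\xi|^\alpha H^*\big\|_{q'}\ .
\end{equation}
\end{thm}

\begin{thm}\label{main}
Let $1<r<p\le2\le q<r'$ with $p<q$. There are $n_0$ and $c>0$, depending only
on $p,q,r$, with the following property. For each $n\ge n_0$, inequality
\eqref{pitt} has a real radial extremal $f_n$, and for all $f\ne0$ with
$|x|^\beta f\in L^p$
\begin{gather}
\big\|\,|\xi|^{-\alpha}\hat f\,\big\|_q
\le A_n\big[1-c\,d(f)^2\big]\,\big\|\,|x|^\beta f\big\|_p\ ,\label{error}\\
\noalign{\vskip4pt}
d(f)=\inf_{z\in\complex,\ t>0}
\frac{\big\|\,|x|^\beta\big(f(x)-zf_n(tx)\big)\big\|_p}{\|\,|x|^\beta f\|_p}\ .
\notag
\end{gather}
In particular the functions $zf_n(tx)$ are the only extremals. The power $2$
cannot be lowered.
\end{thm}

The strict inequalities $r<p$ and $q<r'$ say that $\beta>0$ and $\alpha>0$.
They are necessary: if one weight is absent, translation or modulation
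produces extremals that are not radial.

The proofs start from two classical theorems.

\begin{HY}[\cite{B75}]
For $1<s\le2$ the Fourier transform has norm $B_s^n$ from $L^s(\real^n)$ to
$L^{s'}(\real^n)$. Equivalently, the operator that multiplies Hermite
polynomials of degree $k$ by $(i\sqrt{s-1}\,)^k$ is a contraction from $L^s$
to $L^{s'}$ of standard Gaussian measure.
\end{HY}

\begin{Young}[\cite{B75,BL}, {\cite[Theorem 4.2]{LL}}]
Let $G$ be convolution on $\real$ with $G(y)=(2\pi)^{-1/2}e^{-y^2/2}$. Its norm
from $L^p$ to $L^q$ is
$$\Lambda_{p,q}=\frac{B_p}{B_q}\Big(\frac{\delta}{2\pi}\Big)^{\delta/2}.$$
The extremals are the multiples of translates of
$g_0(y)=c_0e^{-\delta p'y^2/2}$, where $c_0>0$ is fixed by $\|g_0\|_p=1$.
\end{Young}

We move the problem to the cylinder $\real\times S^{n-1}$ with measure
$dy\,d\omega$, where $d\omega$ has mass one. Put
$$a=\frac n{2r'}\ ,\qquad b=\frac n{2r}\ ,\qquad
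\ep^2=\frac1a-\frac1b=\frac{2(r'-r)}n\ ,\qquad \rho^2=\frac ab=r-1\ ,$$
and define $g$, $h$ and the operator $T_n$ by
\begin{gather*}
f(x)=e^{-b\ep y}g(y,\omega)\qquad\text{where }\
\pi|x|^2=be^{\ep y},\ \ \omega=x/|x|\ ,\\
\hat f(\xi)=\frac{\Gamma(a)b^b}{\Gamma(b)a^a}\,e^{a\ep y}\,T_ng(y,\omega),\quad
H(\xi)=e^{b\ep y}h(y,\omega)\qquad\text{where }\
\pi|\xi|^2=ae^{-\ep y},\ \ \omega=\xi/|\xi|\ .
\end{gather*}
Since $|x|^{-n}dx=\ep\,\pi^{n/2}\Gamma(n/2)^{-1}dy\,d\omega$, and likewise for
$\xi$,
\begin{equation}\label{ratio}
\frac{\|\,|\xi|^{-\alpha}\hat f\,\|_q}{\|\,|x|^\beta f\|_p}
=\frac{C_n}{\Lambda_{p,q}}\ \frac{\|T_ng\|_q}{\|g\|_p}\ .
\end{equation}
The same factor relates the dual quotient for $\int\hat f\bar H$ to
$\langle T_ng,h\rangle/(\|g\|_p\|h\|_{q'})$. The operator $T_n$ commutes with
rotations and with translations in $y$, which correspond to dilations. By the
Bochner formula for homogeneous functions (see \cite{Y}), it multiplies
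$e^{i\tau y}Y_\ell(\omega)$, for a spherical harmonic $Y_\ell$ of degree
$\ell$, by
\begin{equation}\label{symbol}
m_\ell(\tau)=i^\ell\,(ab)^{-i\tau/\ep}\,
\frac{\Gamma(a+w)\,\Gamma(b)}{\Gamma(a)\,\Gamma(b+\bar w)}\ ,\qquad
w=\frac\ell2+\frac{i\tau}\ep\ .
\end{equation}
The following consequences of Stirling's formula are checked in the appendix.

\begin{lem}\label{stirling}
{\rm(i)} $m_\ell(\tau)\to(i\rho)^\ell e^{-\tau^2/2}$ as $n\to\infty$, uniformly
in $\ell$ and $\tau$.

{\rm(ii)} For real $z$ let $1/s=1/r+2z/(n\ep)$. The Hausdorff-Young inequality
$|\int\hat f\bar H|\le B_s^n\|f\|_s\|H\|_s$ becomes
\begin{equation}\label{tilt}
|\langle T_ng,h\rangle|\le K_n(z)\,\|e^{zy}g\|_s\,\|e^{-zy}h\|_s\ ,
\end{equation}
where the two norms are constant multiples of $\|f\|_s$ and $\|H\|_s$, and
$K_n(z)\to\Lambda_{r,r'}e^{z^2/2}$ locally uniformly in $z$.
\end{lem}

\mysection{2. Entropy and sharp interpolation}

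In the limit, the estimates \eqref{tilt} are the sharp weighted bounds for $G$
from $L^r$ to $L^{r'}$. The next lemma shows that these bounds alone force the
sharp bound for $G$ at the other exponents.

\begin{Interp}
Let $E$ be a finite subset of the lattice $\Delta\zed$, each point having mass
$\Delta$, and let $\sigma\ge1$. Suppose that a bilinear form $Q$ on
$\complex^E$ satisfies
$$|Q(u,v)|\le\Lambda_{r,r'}\,e^{\sigma z^2/2}\,\|e^{zy}u\|_r\,\|e^{-zy}v\|_r
\qquad\text{for all } z\in\real\ .$$
Then for $1<r\le p<q\le r'$
$$|Q(u,v)|\le(\sigma+rr'\Delta^2)^{1/2}\,\Lambda_{p,q}\,\|u\|_p\,\|v\|_{q'}\ .$$
\end{Interp}

\begin{proof}
Assume $Q\ne0$. Let $\theta=(\theta_1,\theta_2)$ move along the segment from
$(1/r,1/r)$ to $(1/p,1/q')$. Both coordinates are nonincreasing and stay in
$[1/r',1/r]$, and $d=\theta_1+\theta_2-1$ stays in $(0,1)$. Set
$$N(\theta)=\max_{u,v,z}\ \frac{|Q(u,v)|}
{e^{\sigma z^2/2}\,\|e^{zy}u\|_{1/\theta_1}\,\|e^{-zy}v\|_{1/\theta_2}}\ .$$
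As $E$ is finite, the maximum is attained and $\ln N$ is Lipschitz. Given a
maximizer, let $P_1$ and $P_2$ be the probability densities on $E$
proportional to $|e^{zy}u|^{1/\theta_1}$ and $|e^{-zy}v|^{1/\theta_2}$. Let
$V_i$ be their variances and $S_i=-\int P_i\ln P_i$ their entropies. The
logarithmic derivative of the $i$-th norm in $\theta_i$ is $S_i$. So at almost
every point of the segment
\begin{equation}\label{envelope}
(\ln N)'=S_1|\theta_1'|+S_2|\theta_2'|\ .
\end{equation}

To bound the variances, replace $u$ by $[1+\eta(y-\bar y)]u$, where $\bar y$ is
the mean of $P_1$, and replace $z$ by $z+\zeta$. The logarithm of the
denominator has no first-order term, by the choice of $\bar y$ and the
optimality of $z$. Twice its second-order term is
$$\frac{1-\theta_1}{\theta_1}\,V_1\eta^2+\frac{2V_1}{\theta_1}\,\eta\zeta
+D\zeta^2\ ,\qquad D=\sigma+\frac{V_1}{\theta_1}+\frac{V_2}{\theta_2}\ .$$
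The numerator is the modulus of an affine function of $\eta$, so one of the
two changes $\pm(\eta,\zeta)$ does not decrease it. The quadratic form must
therefore be nonnegative, which gives $V_1/\theta_1\le(1-\theta_1)D$. In the
same way $V_2/\theta_2\le(1-\theta_2)D$. Adding, $D\le\sigma+(1-d)D$. Hence
$D\le\sigma/d$ and
$$V_i\le\sigma W_i\ ,\qquad W_i=\frac{\theta_i(1-\theta_i)}d\ge\frac1{rr'}\ .$$

Spread the mass of $P_i$ uniformly over cells of length $\Delta$. This keeps
the entropy and adds $\Delta^2/12$ to the variance. Gaussians maximize entropy
for given variance, so
$$S_i\le\tfrac12\ln(2\pi eW_i)+\tfrac12\ln(\sigma+rr'\Delta^2)\ .$$
The constant in Young's inequality is
$\Lambda=B_{1/\theta_1}B_{1/\theta_2}(d/2\pi)^{d/2}$, and differentiation gives
$-\partial_{\theta_i}\ln\Lambda=\frac12\ln(2\pi eW_i)$. Now integrate
\eqref{envelope}, noting that the total decrease of $\theta_1+\theta_2$ is less
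than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
For Schwartz functions of $y$, Lemma~\ref{stirling}(i) gives
$\langle T_ng,h\rangle\to\langle Gg,h\rangle$. Thus $\liminf A_n/C_n\ge1$.
Rearrangement does not increase $\|\,|x|^\beta f\|_p$ or
$\|\,|\xi|^\alpha H\|_{q'}$, so the upper bound follows from \eqref{lorentz}.
Let $g^\#(y)$ and $h^\#(y)$ correspond to $f^*$ and $H^*$. We must show that
$$|\langle T_ng,h\rangle|\le(1+o(1))\,\Lambda_{p,q}\,\|g^\#\|_p\,\|h^\#\|_{q'}\ .$$

Fix $\Delta>0$ and a multiple $L\ge1$ of $\Delta$. For $j\in\Delta\zed$ let
$I_j=[j-\frac\Delta2,j+\frac\Delta2)$. Order the support of $f$ by the size of
$|f|$, breaking ties arbitrarily. This splits $f$ into disjointly supported
pieces, the $j$-th being equimeasurable in modulus with the restriction of
$f^*$ to $\{y\in I_j\}$. Let $g=\sum g_j$ be the resulting decomposition on the
cylinder, and define $h=\sum h_k$ in the same way.

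Let $\bar p$ be the largest among $p$ and the exponents $s$ of
Lemma~\ref{stirling}(ii) for $|z|\le2L$. Set
$$u_j=\Big(\frac1\Delta\int_{I_j}(g^\#)^{\bar p}\,dy\Big)^{1/\bar p},$$
and define $v_k$ from $h^\#$ and $q'$ likewise. Indices with $u_j=0$ or
$v_k=0$ are discarded. We claim that
\begin{equation}\label{cells}
\|u\|_p\le(1+o(1))\|g^\#\|_p\ ,\qquad\|v\|_{q'}\le(1+o(1))\|h^\#\|_{q'}\ .
\end{equation}
The function $e^{-b\ep y}g^\#$ is nonincreasing, so
$g^\#(y)^p\le e^pb\ep\int_{y-1/(b\ep)}^y(g^\#)^p$. Here $b\ep$ is a fixed
multiple of $\sqrt n$. So the sequence $U_j=\sup_{I_j}g^\#$ has
$\|U\|_p^p\le C\sqrt n\,\|g^\#\|_p^p$. With $\eta=1-p/\bar p=O(n^{-1/2})$,
H\"older's inequality gives $\|u\|_p\le\|g^\#\|_p^{1-\eta}\|U\|_p^\eta$, and
the first claim follows. The second is the same with $y$ reversed.

Put $Q_{jk}=\langle T_ng_j,h_k\rangle/(u_jv_k)$. The norms in \eqref{tilt} do
not change when $f$ and $H$ are rearranged. Applying \eqref{tilt} to
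$\sum\phi_jg_j/u_j$ and $\sum\bar\psi_kh_k/v_k$ therefore gives
\begin{equation}\label{matrix}
\Big|\sum Q_{jk}\phi_j\psi_k\Big|\le K_n(z)\,e^{\Delta|z|}\,
\|e^{zy}\phi\|_s\,\|e^{-zy}\psi\|_s\ ,\qquad|z|\le2L\ .
\end{equation}
Taking $z=\pm1$ shows that $|Q_{jk}|\le C_\Delta e^{-|j-k|}$ for large $n$.

Now restrict both indices to a block $E$ of $L/\Delta$ consecutive lattice
points. On $\complex^E$ the ratio of the $s$-norm to the $r$-norm tends
uniformly to one. Since $2|z|\le1+z^2$, for large $n$ the form $e^{-\Delta}Q$
satisfies the hypothesis of the Interpolation Lemma with $\sigma=1+\Delta$ when
$|z|\le2L$. For $|z|>2L$ the hypothesis follows from the case $z=0$, because
$\|e^{zy}\phi\|_r\|e^{-zy}\psi\|_r\ge e^{-L|z|}\|\phi\|_r\|\psi\|_r$.

Partition the lattice into such blocks, apply the lemma on each, and add the
results using $1/p+1/q'\ge1$. Then average over the $L/\Delta$ shifts of the
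partition. The indices $j$ and $k$ share a block with frequency
$(1-|j-k|/L)_+$. The part of $\langle T_ng,h\rangle=\sum Q_{jk}u_jv_k$ that is
missed by this average is therefore at most
$$\sum_{j,k}C_\Delta\,e^{-|j-k|}\,\frac{|j-k|}L\,u_jv_k
\le\frac{C'_\Delta}L\,\|u\|_p\,\|v\|_{q'}\ .$$
So for all large $n$, independently of $f$ and $H$,
$$|\langle T_ng,h\rangle|\le
\Big[e^\Delta(1+\Delta+rr'\Delta^2)^{1/2}\Lambda_{p,q}+\frac{C'_\Delta}L\Big]
\|u\|_p\,\|v\|_{q'}\ .$$
Use \eqref{cells} and let $n\to\infty$, then $L\to\infty$, then $\Delta\to0$.
\end{proof}

\mysection{3. The Hermite semigroup and near-extremals}

From now on both weights are present, so $r<p<q<r'$. Write
$\Lambda=\Lambda_{p,q}$, and let
$$j_q(u)=|u|^{q-2}u\,/\,\|u\|_q^{q-1}$$
be the unit vector of $L^{q'}$ that norms $u\in L^q$.

Let $\iota$ extend a function on $S^{n-1}$ to a function of degree zero on
$\real^n$ with Gaussian measure. It is an isometry on every $L^s$. Let
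$\mathcal W$ be the Hermite multiplier $(i\rho)^k$ and put
$M_n=\iota^*\mathcal W\iota$. By the Hausdorff-Young inequality
\begin{equation}\label{hyper}
\|M_n\phi\|_{L^{r'}(S^{n-1})}\le\|\phi\|_{L^r(S^{n-1})}\ .
\end{equation}
As $M_n$ commutes with rotations, it multiplies $Y_\ell$ by a number
$\mu_\ell$. The Hermite expansion of $\iota Y_\ell$ contains only the degrees
$\ell,\ell+2,\dots$, so
\begin{equation}\label{mu}
\mu_0=1\ ,\qquad|\mu_\ell|\le\rho^\ell\ ,\qquad\mu_\ell\in i^\ell\,\real\ .
\end{equation}
The solid harmonic $n^{-\ell/2}|x|^\ell Y_\ell$ has pure Hermite degree $\ell$.
Its radial factor is independent of the angle and tends to $1$ in $L^2$. Hence
$\mu_\ell\to(i\rho)^\ell$ for each $\ell$.

By Lemma~\ref{stirling}(i), $T_n-G\otimes M_n$ now tends to zero in norm on
$L^2$. It is bounded uniformly in $n$ for every pair of exponents in
\eqref{range}. For $T_n$ this is Theorem~\ref{constant}. For $G\otimes M_n$,
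Minkowski's inequality and \eqref{hyper} show that the norm equals that of
$G$. The segment from $(\frac12,\frac12)$ to $(\frac1p,\frac1q)$ can be
prolonged within that range, so the Riesz-Thorin theorem gives
\begin{equation}\label{model}
\|T_n-G\otimes M_n\|_{L^p\to L^q}\longrightarrow0\ .
\end{equation}

\begin{thm}\label{profile}
Let $1<r<p<q<r'$. Suppose that $\|g_n\|_p=1$ and $\|T_ng_n\|_q\to\Lambda$ along
a sequence of dimensions tending to infinity. Then there are $|c_n|=1$ and
$t_n\in\real$ with
$$\|c_ng_n(y+t_n,\omega)-g_0(y)\|_p\longrightarrow0\ .$$
\end{thm}

On $\real^n$ the limiting profile is log-normal: up to dilation it is
$|x|^{-n/r}\exp\big[-\frac{n\delta p'}{r'-r}\ln^2|x|\big]$.

\begin{proof}
We use an elementary fact. If $X_n\ge0$ are random variables with
$\mathbb EX_n\le1$ and $\mathbb EX_n^\theta\to1$ for some $0<\theta<1$, then
$X_n\to1$ in $L^1$. It holds because
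$1+\theta(X-1)-X^\theta\ge c\min(|X-1|,|X-1|^2)$.

First consider functions on the sphere with $\|\phi_n\|_p=1$ and
$\|M_n\phi_n\|_q\to1$. By \eqref{hyper}, $\|\phi_n\|_r\to1$, so $|\phi_n|\to1$
in $L^p$. Thus $\|\phi_n-\psi_n\|_p\to0$ for some $\psi_n$ with $|\psi_n|=1$.
Next $\|M_n\psi_n\|_q\to1$ and $\|M_n\psi_n\|_{r'}\le1$. So $|M_n\psi_n|\to1$
in measure and $\|M_n\psi_n\|_2\to1=\|\psi_n\|_2$. Since $\rho<1$, \eqref{mu}
forces $\psi_n-\int\psi_n\to0$ in $L^2$, and by boundedness also in $L^p$.
Therefore
\begin{equation}\label{flat}
\Big\|\phi_n-\int\phi_n\,d\omega\Big\|_p\longrightarrow0\ .
\end{equation}

On the cylinder let $F_n(y)=\|g_n(y,\cdot)\|_p$ and
$\tilde F_n(y)=\|M_ng_n(y,\cdot)\|_q\le F_n(y)$. By \eqref{model} and
Minkowski's inequality,
$\Lambda-o(1)\le\|G\tilde F_n\|_q\le\Lambda\|\tilde F_n\|_p$. So
$\tilde F_n/F_n\to1$ in probability for the measures $F_n^p\,dy$. With
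\eqref{flat} this shows that $\|g_n-\bar g_n\|_p\to0$, where
$\bar g_n(y)=\int g_n\,d\omega$. By \eqref{model}, $\bar g_n$ is an extremizing
sequence for $G$.

It remains to apply a standard compactness argument on the line. Since
$\|G\bar g_n\|_q^q\le\|G\bar g_n\|_\infty^{q-p}$, we may translate so that
$|G\bar g_n(0)|$ is bounded below. Uniform convexity gives
$\bar g_n-j_{p'}\big(Gj_q(G\bar g_n)\big)\to0$ in $L^p$, and $G$ turns weak
convergence into pointwise convergence. So along a subsequence
$\bar g_n\to g\ne0$ weakly and almost everywhere, and $G\bar g_n\to Gg$
pointwise. The Brezis-Lieb lemma \cite[Theorem 1.9]{LL} gives
$$1\le\|g\|_p^q+\big(1-\|g\|_p^p\big)^{q/p}.$$
As $q>p$, we get $\|g\|_p=1$. The convergence is therefore strong, and $g$ is
an extremal for $G$. The same applies to every subsequence.
\end{proof}

\mysection{4. Symmetry and the error estimate}

Now let $p\le2\le q$. Theorem~\ref{main} will follow by inverting the
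Euler-Lagrange equation near $g_0$, uniformly in the dimension. Function spaces
are regarded as real Banach spaces, and constants depend only on $p,q,r$.

The convexity inequality of Ball, Carlen and Lieb \cite{BCL} states that
$$\Big\|\frac{g+\tilde g}2\Big\|_p^2+(p-1)\Big\|\frac{g-\tilde g}2\Big\|_p^2\le1$$
for unit vectors of $L^p$. It implies
\begin{equation}\label{convex}
\|g-j_{p'}(F)\|_p^2\le\frac4{p-1}\big(1-\Re\langle g,F\rangle\big)
\qquad\text{when }\|g\|_p=\|F\|_{p'}=1\ .
\end{equation}
Define
$$\Phi_n(g)=j_{p'}\big(T_n^*\,j_q(T_ng)\big)\ ,\qquad
\mathcal D_n(g)=1-\frac{\|T_ng\|_q}{\|T_n\|_{L^p\to L^q}\,\|g\|_p}\ .$$
Taking $F$ proportional to $T_n^*j_q(T_ng)$ in \eqref{convex} gives
\begin{equation}\label{deficit}
\|g-\Phi_n(g)\|_p^2\le\frac4{p-1}\,\mathcal D_n(g)\qquad\text{when }\|g\|_p=1\ .
\end{equation}

Let $\mathcal H=L^2(g_0^{p-2}dy\,d\omega)$. By H\"older's inequality it embeds
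contractively in $L^p$. Let $\Pi$ be the orthogonal projection of $\mathcal H$
onto the real span of $ig_0$ and $yg_0$. It extends to a bounded map from $L^p$
to $\mathcal H$.

\begin{lem}\label{local}
There are $\eta,C>0$ such that for all large $n$, and all $g,\tilde g$ within
distance $\eta$ of $g_0$ in $L^p$,
$$\|g-\tilde g\|_p\le C\,\big\|(g-\Phi_n(g)+\Pi g)
-(\tilde g-\Phi_n(\tilde g)+\Pi\tilde g)\big\|_p\ .$$
\end{lem}

\begin{proof}
Because $q\ge2$ and $p'\ge2$, the maps $j_q$ and $j_{p'}$ are continuously
differentiable away from zero. On sets where the norm is bounded above and
below, their derivatives have a modulus of continuity that does not depend on
the measure space. This follows from H\"older's inequality and the local
H\"older continuity of the differentials of $|z|^{q-2}z$ and $|z|^{p'-2}z$.

Let $\mathcal K_n$ be the derivative at $g_0$ of the map obtained from $\Phi_n$
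by putting $G\otimes M_n$ in place of $T_n$. By \eqref{model},
$\|\Phi_n'(g)-\mathcal K_n\|$ is as small as we wish on the ball, once $\eta$
is small and $n$ is large. So it suffices to invert $I-\mathcal K_n+\Pi$ on
$L^p$ with a uniform bound.

Write $Gg_0=\Lambda u_0$. Then $\|u_0\|_q=1$ and
$G(u_0^{q-1})=\Lambda g_0^{p-1}$. The probability density
$$\Lambda^{-1}g_0(y)\,G(y-y')\,u_0(y')^{q-1}
=c\,\exp\Big(-\frac{p'}{2q'}\,y^2+yy'-\frac q{2p}\,y'^2\Big)$$
is Gaussian. Its marginals are $g_0^p$ and $u_0^q$, and its correlation
$\kappa$ satisfies
$$\kappa^2=\frac{p-1}{q-1}<1\ .$$
Let $R\phi=G(g_0\phi)/(\Lambda u_0)$ be the associated conditional expectation.
Then $R^*Re_k=\kappa^{2k}e_k$, where $e_k(y)$ are the orthogonal polynomials
for $g_0^p\,dy$. Differentiating the two duality maps gives
$$\mathcal K_n(g_0\phi)=g_0\,N_{p'}(R\otimes M_n)^*N_q(R\otimes M_n)\phi\ ,
\qquad N_s\phi=(s-1)\Re(\phi-\mathbb E\phi)+i\Im\phi\ ,$$
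where $\mathbb E$ is the mean for the relevant marginal and $d\omega$.

Choose the harmonics $Y_\ell$ real. By \eqref{mu}, $\mathcal K_n$ is diagonal
in an orthogonal basis of $\mathcal H$, with the following eigenvalues:
$$\begin{array}{c|cc}
&\ \ell\text{ even}\ &\ \ell\text{ odd}\ \\ \hline
\noalign{\vskip3pt}
g_0e_kY_\ell&\kappa^{2k-2}|\mu_\ell|^2&(p'-1)\kappa^{2k}|\mu_\ell|^2\\[3pt]
ig_0e_kY_\ell&\kappa^{2k}|\mu_\ell|^2&(q-1)\kappa^{2k}|\mu_\ell|^2
\end{array}$$
The one exception is $g_0$ itself, which has eigenvalue $0$. The hypotheses
$\beta>0$ and $\alpha>0$ say precisely that
$$(p'-1)\rho^2=\frac{r-1}{p-1}<1\ ,\qquad(q-1)\rho^2=\frac{q-1}{r'-1}<1\ ,$$
and the product of these two numbers is $\kappa^{-2}\rho^4$. Let $\theta<1$ be
the largest of these two numbers and $\kappa^2$. Then $ig_0$ and $yg_0$ have
eigenvalue $1$, and every other eigenvalue lies in $[0,\theta]$. So
$\mathcal K_n-\Pi$ has norm at most $\theta$ on $\mathcal H$.

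Finally, $\mathcal K_n$ is uniformly bounded from $L^p$ to $\mathcal H$.
Indeed its last factor is the derivative of $j_{p'}$ at $\Lambda g_0^{p-1}$,
and this maps $L^{p'}$ into $\mathcal H$ because
$\int g_0^{2-p}|F|^2\le\|F\|_{p'}^2$. Hence
$\|(\mathcal K_n-\Pi)^k\|_{L^p\to L^p}\le C\theta^{k-1}$, and the Neumann
series supplies the inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a unit vector $g\in L^p$ \emph{centered} if the quantity
$$\Re\langle c\,g(\cdot+t,\cdot),g_0^{p-1}\rangle\ ,\qquad|c|=1,\ t\in\real\ ,$$
is largest at $c=1$, $t=0$. It tends to zero as $|t|\to\infty$, so every unit
vector can be centered by a symmetry. Differentiating in $c$ and $t$ shows that
$\Pi g=0$ for centered $g$.

By Theorem~\ref{profile} and \eqref{convex} with $F=g_0^{p-1}$, there are $n_0$
and $d_0>0$ such that, for $n\ge n_0$, every centered $g$ with
$\mathcal D_n(g)\le d_0$ lies within $\eta$ of $g_0$. For two such functions,
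Lemma~\ref{local} and \eqref{deficit} give
\begin{equation}\label{key}
\|g-\tilde g\|_p\le C\big(\mathcal D_n(g)^{1/2}+\mathcal D_n(\tilde g)^{1/2}\big)\ .
\end{equation}

Fix $n\ge n_0$. By \eqref{key}, a centered extremizing sequence is Cauchy, and
its limit $g^\circ$ is the only centered extremal. Orthogonal transformations
and complex conjugation preserve both sides of \eqref{pitt}, and they preserve
centering. So $g^\circ$ is real and independent of $\omega$. Let $f_n$ be the
corresponding function on $\real^n$.

With $\tilde g=g^\circ$, \eqref{key} gives $d(f)^2\le C^2\mathcal D_n(g)$
whenever $\mathcal D_n(g)\le d_0$. Otherwise
$d(f)^2\le1\le\mathcal D_n(g)/d_0$. This proves \eqref{error}.

For the sharpness of the power, take $f=(1+t\operatorname{sgn}x_1)f_n$. Its
average with its reflection in $x_1=0$ is $f_n$, so the left side of
\eqref{pitt} is at least its value at $f_n$. The right side changes by a factor
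$1+O(t^2)$. Taking odd parts in $x_1$ shows that $d(f)\ge|t|(1-O(t^2))$.
\end{proof}

\mysection{5. The Stein-Weiss inequality with a weight of negative order}

\begin{SW}[\cite{SW}]
Let $1<p<q<\infty$, $\alpha<n/q$, $\beta<n/p'$, $\alpha+\beta\ge0$ and
$\lambda=n/p'+n/q-\alpha-\beta$. Then
\begin{equation}\label{sw}
\big\|\,|x|^{-\alpha}\big(|x|^{-\lambda}*(|x|^{-\beta}f)\big)\big\|_{L^q(\real^n)}
\le E_n\|f\|_{L^p(\real^n)}\ .
\end{equation}
\end{SW}

Lieb \cite{L83} obtained radial extremals by rearrangement when
$\alpha,\beta\ge0$. Unlike in Pitt's inequality, one of these two numbers may
be negative, and then that argument does not apply. Let $E_n$ be the best
constant and $E_n^{\rm rad}$ the best constant for radial $f$. In this section
\begin{gather*}
s_1=\frac1{p'}-\frac\beta n\ ,\qquad s_2=\frac1q-\frac\alpha n\ ,\qquad
a_i=\frac{ns_i}2\ ,\qquad b_i=\frac n2-a_i\ ,\\
\ep^2=\sum_{i=1}^2\Big(\frac1{a_i}-\frac1{b_i}\Big)\ ,\qquad
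\rho^2=\frac{a_1a_2}{b_1b_2}\ ,\qquad
\Theta=\frac{\rho^2}{\kappa^2}
=\frac{(n-\alpha q)(n-\beta p')}{(n+\alpha q')(n+\beta p)}\ .
\end{gather*}

\begin{thm}\label{threshold}
Fix $1<p\le2\le q<\infty$ with $p<q$. Fix admissible ratios $\alpha/n$ and
$\beta/n$ with $\alpha+\beta>0$.

{\rm(i)} If $\Theta<1$, then for all large $n$ inequality \eqref{sw} has a
radial extremal, unique up to dilations and constant multiples. The analogue of
\eqref{error} holds for the distance in $L^p$, with $c$ independent of $n$, and
$$E_n=(1+o(1))\,\Lambda_{p,q}\ \pi^{n/2}\,
\frac{\Gamma(\frac{n-\lambda}2)\,\Gamma(a_1)\,\Gamma(a_2)}
{\Gamma(\frac\lambda2)\,\Gamma(b_1)\,\Gamma(b_2)}
\left[\frac{\Gamma(\frac n2)}{\ep\,\pi^{n/2}}\right]^\delta.$$

{\rm(ii)} If $\Theta>1$, then $\liminf E_n/E_n^{\rm rad}>1$. In particular no
extremal is radial for large $n$.
\end{thm}

Since $\rho^2/(1-\rho^2)=s_1s_2/(1-s_1-s_2)$ and $s_1+s_2<1/p'+1/q$, case (i)
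always holds when $q=p'$, whatever the signs of $\alpha$ and $\beta$. When
$q\ne p'$, case (ii) occurs for $s_1=s_2$ slightly below $\frac12(1/p'+1/q)$.

The angular estimates now come from two theorems of Beckner.

\begin{Sphere}
{\rm(a)} {\rm\cite{B92}} The Poisson operator $P_\rho Y_\ell=\rho^\ell Y_\ell$
is a contraction from $L^{p_1}(S^{n-1})$ to $L^{q_1}(S^{n-1})$ if
$1<p_1\le q_1$ and $\rho^2\le(p_1-1)/(q_1-1)$.

{\rm(b)} {\rm\cite{B93}} For $1<p\le2$ and $\phi=\sum Y_\ell$,
$$\sum_\ell\gamma_\ell(p)\|Y_\ell\|_2^2\le\|\phi\|_p^2\ ,\qquad
\gamma_\ell(p)=\prod_{j=0}^{\ell-1}\frac{(n-1)/p'+j}{(n-1)/p+j}\ .$$
\end{Sphere}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Put $f=|x|^{-n/p}g(y,\omega)$ with $|x|^2=e^{\ep y}$, and apply the Bochner
formula twice. After a translation in $y$, the operator in \eqref{sw} becomes a
constant times the operator $T_n$ with multiplier
$$m_\ell(\tau)=\Big(\frac{a_2b_2}{a_1b_1}\Big)^{i\tau/\ep}\,
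\frac{\Gamma(a_1+w)\Gamma(b_1)}{\Gamma(a_1)\Gamma(b_1+\bar w)}\
\frac{\Gamma(a_2+\bar w)\Gamma(b_2)}{\Gamma(a_2)\Gamma(b_2+w)}\ ,\qquad
w=\frac\ell2+\frac{i\tau}\ep\ .$$
The formula in (i) is exact when $(1+o(1))\Lambda_{p,q}$ is replaced by
$\|T_n\|_{L^p\to L^q}$. By \eqref{gamma} in the appendix,
$m_\ell(\tau)\to\rho^\ell e^{-\tau^2/2}$ pointwise.

We need a dominating function. In the notation of the appendix,
$|m_\ell(\tau)|=|b(a_1,b_2;w)\,b(a_2,b_1;w)|$. For small $\eta>0$ let
$N=\lfloor\eta n/2\rfloor$. Then
$$b(a_1,b_2;w)=b(a_1,b_2-N;w)\prod_{j=1}^N\Big(1+\frac w{b_2-j}\Big)^{-1},$$
and $|1+w/(b_2-j)|^2\ge1+c(\ell+\tau^2)/n$. Therefore
\begin{equation}\label{dominate}
|m_\ell(\tau)|\le\frac{C\,\nu_\ell}{1+\ell+\tau^2}\ ,\qquad
\nu_\ell=b(a_1,b_2-N;\tfrac\ell2)\,b(a_2,b_1;\tfrac\ell2)\ .
\end{equation}
The sequence $\nu_\ell$ decreases from $\nu_0=1$.

(i) Let $\chi_\ell=(\gamma_\ell(p)\gamma_\ell(q'))^{1/2}$, so that $\chi_0=1$
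and $\chi_{\ell+1}\ge\kappa\chi_\ell$. We claim that
$\nu_\ell\le\chi_\ell/\kappa$ if $\eta$ is small. For $\zeta\ge0$ define
$$\mathcal R_s(\zeta)=\frac{(s_1+\zeta)(s_2+\zeta)}{(1-s_1+\zeta)(1-s_2+\zeta)}\ ,
\quad\text{so that}\quad
\frac{\mathcal R_s}{1-\mathcal R_s}
=\frac{s_1s_2+(s_1+s_2)\zeta+\zeta^2}{(1-s_1-s_2)(1+2\zeta)}\ .$$
Let $\bar s=(1/p',1/q)$. Our hypotheses are
$\mathcal R_s(0)<\mathcal R_{\bar s}(0)$ and $s_1+s_2<\bar s_1+\bar s_2$.
Comparing coefficients in the second formula gives
$\mathcal R_s<\mathcal R_{\bar s}$ on $[0,\infty)$. Also
$\zeta(\mathcal R_{\bar s}/\mathcal R_s-1)\to2(\alpha+\beta)/n>0$ as
$\zeta\to\infty$. Hence $\mathcal R_{\bar s}/\mathcal R_s\ge1+c/(1+\zeta)$. For
$\zeta=\ell/n$ and small $\eta$ it follows that
$$\frac{\nu_{\ell+2}}{\nu_\ell}
\le\mathcal R_s(\zeta)\,\frac{1-s_2+\zeta}{1-s_2-\eta+\zeta}
\le\mathcal R_{\bar s}(\zeta)
\le\Big[\mathcal R_{\bar s}\Big(\frac\ell{n-1}\Big)
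\mathcal R_{\bar s}\Big(\frac{\ell+1}{n-1}\Big)\Big]^{1/2}
=\frac{\chi_{\ell+2}}{\chi_\ell}\ ,$$
because $\mathcal R_{\bar s}$ is increasing. So $\nu_\ell\le\chi_\ell$ for even
$\ell$, and $\nu_\ell\le\nu_{\ell-1}\le\chi_\ell/\kappa$ for odd $\ell$.

Use inequality (b) in the angle for both $p$ and $q'$, and the Hausdorff-Young
inequality in $y$ for functions with values in $L^2(S^{n-1})$. This gives
$$\|T_n-G\otimes P_\rho\|_{L^p\to L^q}\le
\Big\|\sup_\ell\ \chi_\ell^{-1}\big|m_\ell(\tau)-\rho^\ell e^{-\tau^2/2}\big|
\,\Big\|_{L^{1/\delta}(d\tau)}\ .$$
The right side tends to zero by dominated convergence, using \eqref{dominate},
the claim, and $\rho^\ell/\chi_\ell\le(\rho/\kappa)^\ell$.

Thus \eqref{model} holds with $M_n=P_\rho$. Since $\rho<\kappa$, inequality (a)
gives \eqref{hyper} with $r,r'$ replaced by some $p_1<p$ and $q_1>q$. These
facts, with $\mu_0=1$ and $|\mu_\ell|\le\rho^\ell$, are all that the proof of
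Theorem~\ref{profile} used. In Lemma~\ref{local} the numbers
$\mu_\ell=\rho^\ell$ are now real, so the first column of the table applies for
every $\ell$. One can then take $\theta=\max(\kappa^2,\Theta)<1$. The rest of
Section~4 is unchanged.

(ii) By \eqref{dominate}, $m_0\to e^{-\tau^2/2}$ in $L^{1/\delta}$. So the norm
of $T_n$ on radial functions tends to $\Lambda$. Let $Z=\sqrt n\,\omega_1$.
This harmonic of degree one has variance one and bounded fourth moment, and it
tends in distribution to a standard normal variable. Take
$$g=\big(1+t\sqrt{q'-1}\,Z\big)\,g_0\ ,\qquad
h=\big(1+t\sqrt{p-1}\,Z\big)\,u_0^{q-1}\ .$$
As $n\to\infty$, $\langle T_ng,h\rangle\to\Lambda(1+\rho\kappa t^2)$, while the
limit of $\|g\|_p\|h\|_{q'}$ is $1+\kappa^2t^2+o(t^2)$. Since $\rho>\kappa$, a
small fixed $t$ gives $\liminf\|T_n\|_{L^p\to L^q}>\Lambda$.
\end{proof}

\begin{remarks}
For $p=r$, $q=r'$ the constant $C_n$ is asymptotic to Beckner's constant
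$B_r^n$. For $p=2$, $q=r'$ it is asymptotic to Lieb's constant \cite{L83} for
the fractional Sobolev inequality. When $p'$ or $q$ is an even integer, Pitt's
inequality can be written as a multilinear form with positive kernel, and
rearrangement reduces it to radial functions. For radial functions and general
exponents, upper and lower bounds on the constant were given by De Carli,
Gorbachev and Tikhonov \cite{DGT}. In the unweighted case the extremals were
classified by Lieb \cite{L90}, and a quadratic error term in each fixed
dimension was found by Christ \cite{Christ}.

Differentiating a norm in its exponent to produce an entropy is the method of
Gross \cite{Gross}. The use of linear tilts in the Interpolation Lemma was
suggested by Eldan's stochastic localization \cite{Eldan}. The division of the
error estimate into a compactness step and a spectral step follows Bianchi and
Egnell \cite{BE}. For the role of uniform convexity in such estimates see
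Carlen \cite{Carlen}.

Theorem~\ref{threshold} is a high-dimensional analogue of the Felli-Schneider
threshold for the Caffarelli-Kohn-Nirenberg inequalities. That threshold was
shown to be exact by Dolbeault, Esteban and Loss \cite{DEL}, and for general
$p$ by Fan, Li and Zhang \cite{FLZ}. Partial results for the fractional version
are in \cite{DGK}.

Several questions are not answered here. The argument gives no explicit value
of $n_0$, and $n_0$ depends on the exponents. In the one-weight cases only the
constant is obtained. When $p$ and $q$ lie on the same side of $2$,
Theorems~\ref{constant} and~\ref{profile} apply, but one of the two duality
maps is not differentiable and exact symmetry is not proved. The case
$\Theta=1$ of Theorem~\ref{threshold} is also left open.
\end{remarks}

\section*{Appendix}

Stirling's formula gives
\begin{equation}\label{gamma}
\Gamma(a+w)/\Gamma(a)=a^w\,e^{w^2/2a}\,(1+o(1))\qquad\text{as }a\to\infty,
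\text{ uniformly for }|w|\le C\sqrt a\ .
\end{equation}
For $0<a<a'$ and $\Re w\ge0$ let
$$b(a,a';w)=\frac{\Gamma(a+w)\,\Gamma(a')}{\Gamma(a)\,\Gamma(a'+w)}\ .$$
This is the moment of order $w$ of a Beta distribution on $(0,1)$. So it
decreases for real $w$, and $|b(a,a';w)|\le b(a,a';\Re w)$. Its modulus also
decreases in $|\Im w|$, by the product formula
$|\Gamma(x)/\Gamma(x+it)|^2=\prod_{k\ge0}\big(1+t^2/(x+k)^2\big)$.

\begin{proof}[Proof of Lemma~\ref{stirling}]
(i) For fixed $\ell$, the convergence is locally uniform in $\tau$ by
\eqref{symbol} and \eqref{gamma}. Since $|m_\ell(\tau)|=|b(a,b;w)|$, we have
$|m_\ell(\tau)|\le|m_{\ell_0}(0)|$ for $\ell\ge\ell_0$, and
$|m_\ell(\tau)|\le|m_\ell(\tau_0)|$ for $|\tau|\ge\tau_0$. The limits of these
bounds are at most $\rho^{\ell_0}$ and $e^{-\tau_0^2/2}$. Hence the convergence
is uniform.

(ii) The changes of variable give
$$\|f\|_s=\Big[\frac{\ep\,b^{n/2}}{\Gamma(\frac n2)}\Big]^{1/s}\|e^{zy}g\|_s\ ,
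\qquad
\|H\|_s=\Big[\frac{\ep\,a^{n/2}}{\Gamma(\frac n2)}\Big]^{1/s}\|e^{-zy}h\|_s\ ,$$
and so
$$K_n(z)=\frac{\Gamma(b)\,\Gamma(\frac n2)}{\ep\,\Gamma(a)\,(ab)^b}\
B_s^n\,J^{1/s}\ ,\qquad J=\frac{\ep^2(ab)^{n/2}}{\Gamma(\frac n2)^2}\ .$$
At $z=0$, Stirling's formula gives
$K_n(0)\to B_r^2(d/2\pi)^{d/2}=\Lambda_{r,r'}$, where $d=1/r-1/r'$. It also
gives $\ln J=n-\frac n2\ln(rr')+O(1)$. At $\theta=1/r$, the function
$n\ln B_{1/\theta}$ has first derivative $\frac n2\ln(rr')-n$ and second
derivative $\frac n2(r'-r)$. With $1/s-1/r=2z/(n\ep)=O(n^{-1/2})$, Taylor's
formula yields
$$\ln\frac{K_n(z)}{K_n(0)}=\frac n4(r'-r)\Big(\frac{2z}{n\ep}\Big)^2+O(n^{-1/2})
=\frac{z^2}2+O(n^{-1/2})\ ,$$
locally uniformly in $z$.
\end{proof}

\end{document}
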